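# Rectified flow maps can be estimated at the optimal transport rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pointwise minimax rate for estimating the rectified flow map between two β-smooth densities. It is $n^{-(\beta+1)/(2\beta+d)}$ for $d\ge3$, $\sqrt{\log n/n}$ for $d=2$, and $n^{-1/2}$ for $d=1$. This holds for strongly log-concave densities on $\mathbb R^d$ and for densities bounded below on any convex body. We also prove a central limit theorem with an explicit, nondegenerate covariance. These results improve both main statistical theorems of Mena, Kuchibhotla and Wasserman and answer their question about the optimal rate.

## 1. Introduction

Let $X_0\sim p_0$ and $X_1\sim p_1$ be independent, and put $X_t=(1-t)X_0+tX_1$. The rectified flow map [LGL] is $R(x)=z_1$, where
$$\dot z_t=v_t(z_t),\qquad z_0=x,\qquad v_t(z)=\mathbb E[X_1-X_0\mid X_t=z].$$
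We estimate $R(x)$ from two independent i.i.d. samples $X_{i1},\dots,X_{in}\sim p_i$, $i=0,1$. Rates refer to the error, not its square.

**Previous results.** The best pointwise results we know of are due to Mena, Kuchibhotla and Wasserman [MKW].

- For strongly log-concave densities and $d\ge2$, their Theorem 8 is a central limit theorem (CLT) at scale $\sqrt{nh^{d-1}}$, where $h$ is the bandwidth. It assumes a Morse-type condition on the trajectory. The bias is $O(h^\beta)$, which gives the rate $n^{-\beta/(2\beta+d-1)}$. They leave optimality open but do not expect a better rate, because $R$ might not be $C^{\beta+1}$.
- On a convex body, their Theorem 15 gives the rate $n^{-\beta/(2\beta+d(d-1)/(d+1))}$, times $\sqrt{\log n}$ if $d=1$. It needs the trajectory to stay in the interior, which they prove for almost every $x$. Its CLT assumes a lower bound on the fluctuations.

For integrated loss, Balakrishnan [Ba] gave the lower bound $n^{-(\beta+1)/(2\beta+d)}$, $d\geq2$, for targets on a cube, and noted the gap with [MKW]. When the source is standard Gaussian, $R$ is the Kim–Milman map. In that case Chewi, Eichinger and Pooladian [CEP] bound the $L^2$ error of the map by the Wasserstein error of the target, up to a logarithm.

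For optimal transport maps, the exponent $(\beta+1)/(2\beta+d)$ is due to Hütter and Rigollet [HR]. Manole et al. [MBNW] proved a CLT for those maps at scale $\sqrt{nh^{d-2}}$ on the torus, for $d\ge3$ and $\beta>2$.

**New results.** Put
$$r_n=n^{-1/2}\ \ (d=1),\qquad r_n=\sqrt{\log n/n}\ \ (d=2),\qquad r_n=n^{-\frac{\beta+1}{2\beta+d}}\ \ (d\ge3).$$

1. In both settings of [MKW], a plug-in estimator attains $r_n$ at every interior point (Theorem 1). This is a polynomial improvement for all $d\ge2$.
2. No estimator has a better rate at any interior point. In particular the logarithm for $d=2$ is necessary (Theorem 2).
3. The estimator satisfies a CLT at scale $\sqrt{nh^{d-2}}$, or $\sqrt{n/\log(1/h)}$ if $d=2$. No Morse condition or variance assumption is needed (Theorem 3).
4. On a convex body, every trajectory from the interior stays away from the boundary, with an explicit bound (Proposition 1). In the log-concave setting, $R\in C^{\beta+1}_{\rm loc}$ for non-integer $\beta$ (Theorem 4).

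We use the density plug-in approach of [MKW] with a different kernel, and we follow them in linearizing the ODE. We make no claim about their regression estimator, about boundary points, or about $\beta\le1$.

## 2. Setting and results

Fix $\beta>1$ and put $m=\lceil\beta\rceil-1$. The $C^\beta$ norm controls the derivatives of order at most $m$ and the $(\beta-m)$-Hölder seminorm of those of order $m$. The known support $\Omega$ is either $\mathbb R^d$ or a convex body, with no boundary smoothness assumed. In the second case $D$ is its diameter. Functions on $\Omega$ are extended by zero.

For $M\ge1$, let $\mathcal P(M)$ be either of the following classes of pairs of densities. They are uniform versions of the two settings of [MKW].

- **(U)** $\Omega=\mathbb R^d$, $\beta>2$, and $p_i=e^{-W_i}$ with $\nabla^2W_i\succeq I/M$, $\|\nabla^2W_i\|_{C^{\beta-2}}\le M$ and $|\nabla W_i(0)|\le M$.
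- **(B)** $\Omega$ is a convex body, $\|p_i\|_{C^\beta(\Omega)}\le M$, and $p_i\ge1/M$ on $\Omega$.

Define the bilinear map
$$J_t[f_0,f_1](z)=\int(1,w)\,f_0(z-tw)\,f_1(z+(1-t)w)\,dw\in\mathbb R^{1+d}.$$
Then $J_t[p_0,p_1]=(\rho_t,\rho_tv_t)$, where $\rho_t$ is the density of $X_t$. The same formula defines $\rho$ and $v$ for any pair of functions, possibly signed. A *trajectory* is a solution of the ODE on $[0,1]$ with $z_t\in\Omega^\circ$ and $\rho_t(z_t)>0$ for all $t$. For the pairs we consider, it is unique when it exists, by Lemma 1 below.

Call $(p_0,p_1,x)$ **$M$-regular** if:

- **(H1)** $\|p_i\|_{C^\beta(\Omega\cap B(y,1))}\le Me^{-|y|/M}$ for all $y\in\Omega$ and $i=0,1$;
- **(H2)** the trajectory from $x$ exists, and $|z_t|\le M$, $\rho_t(z_t)\ge1/M$ and $B(z_t,1/M)\subset\Omega$ for all $t$.

**Proposition 1.** *In both models, for each compact $Z\subset\Omega^\circ$ there is $M_*$ such that all triples in $\mathcal P(M)\times Z$ are $M_*$-regular. In model (B), for every $x\in\Omega^\circ$ and $t\in[0,1]$,*
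$$\operatorname{dist}(z_t,\partial\Omega)\ge D\left(\frac{\operatorname{dist}(x,\partial\Omega)}{2D}\right)^{(d+1)M^4}.$$

Our upper bound and CLT use only regularity, so they do not require log-concavity.

**The estimator.** Fix $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$, $\int\varphi=1$ and $\varphi>0$ on $\{|u|\le1/2\}$. For $\xi,y\in\Omega$ and $h\le1/2$, let
$$\varphi_\xi(y)=\frac{\varphi((y-\xi)/h)}{\int_\Omega\varphi((y-\xi')/h)\,d\xi'},\qquad\text{so that}\qquad\int_\Omega\varphi_\xi(y)\,d\xi=1.$$
Let $(q_{\xi,j})_j$ be an orthonormal basis of the polynomials of degree at most $m$ in $L^2(\Omega,\varphi_\xi\,dy)$. Put
$$K_h(y,y')=\int_\Omega\varphi_\xi(y)\varphi_\xi(y')\sum_jq_{\xi,j}(y)q_{\xi,j}(y')\,d\xi,\qquad \hat p_i(y)=\frac1n\sum_{l=1}^nK_h(y,X_{il}).$$
This kernel averages local polynomial projections, in the spirit of [Cl]. It is symmetric and reproduces polynomials of degree at most $m$, even at the boundary. If $B(y,3h)\subset\Omega$, translation and scaling show that $K_h(y,y')=h^{-d}K((y-y')/h)$ for a fixed $K\in C_c^\infty$ with $\int K=1$.

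Let $\hat R(x)$ be the endpoint of the trajectory of $(\hat p_0,\hat p_1)$ from $x$. If there is no trajectory, or its endpoint has norm above $n$, set $\hat R(x)=0$. Throughout,
$$h=n^{-\nu},\quad 0<\nu<\frac1{d+2},\qquad \sigma_n^2=\frac{V_h}{n},\qquad V_h=\begin{cases}1,&d=1,\\ \log(1/h),&d=2,\\ h^{2-d},&d\ge3.\end{cases}$$

**Theorem 1 (upper bound).** *There are $C,n_0$, depending only on $d,\beta,\Omega,M,\varphi,\nu$, such that for every $M$-regular triple and $n\ge n_0$,*
$$\mathbb E|\hat R(x)-R(x)|^2\le C\,(h^{2\beta+2}+\sigma_n^2).$$
*For $\nu=1/(2\beta+d)$ the right side is $O(r_n^2)$.*

**Theorem 2 (lower bound).** *In either model, let $p=(p_0,p_1)\in\mathcal P(M')$ with $M'<M$, let $x\in\Omega^\circ$, and let $i\in\{0,1\}$. There is $c>0$ with the following property. For all large $n$ there is $p'\in\mathcal P(M)$, differing from $p$ only in the $i$-th density, such that every estimator $\tilde R$ satisfies*
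$$\max_{q\in\{p,p'\}}\mathbb P_q\big(|\tilde R-R_q(x)|\ge c\,r_n\big)\ge\tfrac14,$$
*where $R_q$ is the rectified map of the pair $q$.*

Thus the minimax mean squared error over $\mathcal P(M)$ is of order $r_n^2$ at each interior point, even if one density is known.

For the CLT, let $\mu_i=\mathbb EX_i$ and, for $u\ne0$,
$$a_i(u)=\int_0^\infty r^{d-1}p_i(\mu_i-ru)\,dr,\qquad\Gamma_i(u)=a_i(u)\,u.$$
Then $a_i\ge0$, $\int_{S^{d-1}}a_i=1$, and $\Gamma_i$ is homogeneous of degree $1-d$. It is a kernel of the type Bogovskiĭ [Bo] used to invert the divergence. Put
$$Q_i=\int_{S^1}\Gamma_i\Gamma_i^\top\quad(d=2),\qquad Q_i=\int_{\mathbb R^d}(K*\Gamma_i)(K*\Gamma_i)^\top\quad(d\ge3).$$

**Theorem 3 (CLT).** *Let $d\ge2$, let $(p_0,p_1,x)$ be $M$-regular, and let $\frac1{2\beta+d}<\nu<\frac1{d+2}$. For $d=2$, the value $\nu=\frac1{2\beta+2}$ is also allowed. Then $R$ is differentiable at $x$, and*
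$$\frac{\hat R(x)-R(x)}{\sigma_n}\Longrightarrow N(0,\Sigma(x)),\qquad\Sigma(x)=\frac{\nabla R(x)\,Q_1\,\nabla R(x)^\top}{p_0(x)}+\frac{Q_0}{p_1(R(x))}\succ0.$$

In the plane, the CLT holds at the minimax rate and its covariance does not depend on the kernel. For example, $p_0=p_1=N(0,I_2)$ gives $\Sigma(x)=e^{|x|^2/2}I_2$.

**Theorem 4 (regularity).** *In model (U) with $\beta\notin\mathbb N$, we have $R\in C^{\beta+1}_{\rm loc}(\mathbb R^d)$.*

For a Gaussian source, Stéphanovitch [St] proved a gain of one derivative up to a logarithmic factor.

**Conventions.** Unless stated otherwise, $C,c>0$ depend only on the parameters listed in Theorem 1. With $\omega(y)=(1+|y|)^{-d-3}$ and $f\in C^1(\Omega)$, write
$$\|f\|_0=\sup_\Omega|f|/\omega,\qquad\|f\|_1=\sup_\Omega(|f|+|\nabla f|)/\omega.$$
For a pair of functions we take the larger of the two norms. By (H1), $\|p_i\|_1\le C$.

## 3. The flow

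**Lemma 1.** *Let $Z\subset\Omega^\circ$ be compact and convex. On $[0,1]\times Z$, the function $J[f_0,f_1]$ is bounded by $C\|f_0\|_0\|f_1\|_0$. It is Lipschitz in $(t,z)$ with constant $C_Z\|f_0\|_1\|f_1\|_1$.*

*Proof.* The arguments of $f_0$ and $f_1$ differ by $w$, so $\omega(z-tw)\omega(z+(1-t)w)\le\omega(w)$. Also $(1+|w|)^2\omega(w)$ is integrable. This gives the first bound. If $\Omega=\mathbb R^d$, differentiation under the integral gives the second, and shows that $J$ is $C^1$.

If $\Omega$ is bounded, the domain of integration is $S^0\cap S^1$, where
$$S^0=\{|w|\le D:z-tw\in\Omega\},\qquad S^1=\{|w|\le D:z+(1-t)w\in\Omega\}.$$
For $t\le t_0=\operatorname{dist}(Z,\partial\Omega)/D$, the set $S^0$ is the whole ball. For $t\ge t_0$, the convex body $(z-\Omega)/t$ is uniformly bounded and is Lipschitz in $(t,z)$ for the Hausdorff distance. By Steiner's formula, $(t,z)\mapsto1_{S^0}$ is therefore Lipschitz into $L^1$. The same holds for $S^1$.

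To compare two values of $(t,z)$, use this on the symmetric difference of the two domains. On their intersection, use the Lipschitz continuity of $f_0,f_1$ on $\Omega$. ∎

For bounded $\Omega$ and a unit vector $e$, define the affine function $\ell_e(y)=\max_{y'\in\Omega}e\cdot(y'-y)$. Then $\Omega=\{\min_e\ell_e\ge0\}$, and $\min_e\ell_e$ is the distance to the boundary on $\Omega$. Along a solution put $F_e(t)=\ell_e(z_t)/(1-t)$. Differentiation gives
$$F_e'(t)=\frac{\ell_e(z_t+(1-t)\dot z_t)}{(1-t)^2}=\frac{\mathbb E[\ell_e(X_1)\mid X_t=z_t]}{(1-t)^2}.\tag{1}$$

*Proof of Proposition 1.* Consider model (U). Taylor's formula and $\int p_i=1$ give $ce^{-C|y|^2}\le p_i(y)\le Ce^{-c|y|^2}$. The chain rule then gives (H1). Also $\rho$ is bounded below on compact sets, so $v$ is locally Lipschitz.

The vector $v_t(z)$ is the mean of the density proportional to $e^{-W}$, where $W(w)=W_0(z-tw)+W_1(z+(1-t)w)$. Here $\nabla^2W\succeq I/(2M)$ and $|\nabla W(0)|\le C(1+|z|)$. Integration by parts gives
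$$d=\mathbb E[w\cdot\nabla W(w)]\ge\frac{\mathbb E|w|^2}{2M}-C(1+|z|)\,\mathbb E|w|.$$
Hence $|v_t(z)|\le C(1+|z|)$, and Grönwall's inequality gives (H2).

In model (B), (H1) is immediate. We have $|v|\le D$ and $\rho_t(z)\ge c\operatorname{dist}(z,\partial\Omega)^d$. So there is a unique maximal solution in $\Omega^\circ$. Given $X_t=z_t$ with $t<1$, the variable $X_1$ has density at least $M^{-4}/|S|$ on the convex body
$$S=\{y\in\Omega:(z_t-ty)/(1-t)\in\Omega\},$$
and $z_t\in S$. For $0\le s\le1$, we have $\ell_e\ge s\,\ell_e(z_t)$ on the subset $sz_t+(1-s)S$, which has volume $(1-s)^d|S|$. Integrating over $s$ gives
$$\mathbb E[\ell_e(X_1)\mid X_t=z_t]\ge\kappa\,\ell_e(z_t),\qquad\kappa=\frac1{(d+1)M^4}.$$
By (1), $F_e'\ge\kappa F_e/(1-t)$. With $\delta=\operatorname{dist}(x,\partial\Omega)$, this yields
$$\operatorname{dist}(z_t,\partial\Omega)\ge\delta(1-t)^{1-\kappa}.$$
Let $\tau=(\delta/2D)^{1/\kappa}$. Up to time $1-\tau$ the distance is at least $2D\tau$. In the remaining time the solution moves by at most $D\tau$. This proves the stated bound, existence on $[0,1]$, and (H2). ∎

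**From now on, fix an $M$-regular triple.** By Lemma 1 there is a constant $r>0$ such that, on the tube
$$\mathcal T=\{(t,z):0\le t\le1,\ |z-z_t|\le r\},$$
we have $B(z,1/(2M))\subset\Omega$ and $\rho\ge1/(2M)$, and $v$ is bounded and Lipschitz. In particular $z_t$, $\dot z_t$ and $1/\rho_t(z_t)$ are bounded and Lipschitz in $t$.

For bounded $\Omega$ and $0<t<1$, define
$$\Omega_t=\Big\{y\in\mathbb R^d:\frac{z_t-(1-t)y}{t}\in\Omega\Big\}=\{y:\ell_e(y)\le F_e(t)\text{ for all }e\}.$$
The next lemma shows that these sets expand at positive speed. As a result, integration in time will smooth out the jumps of the densities at $\partial\Omega$.

**Lemma 2.** *Let $\Omega$ be bounded. The boundaries $\partial\Omega_t$ are pairwise disjoint. For each $t_1<1$ there is a $C$-Lipschitz function $\theta$ on $\mathbb R^d$ such that $\theta+C|\cdot|^2$ is convex and $\Omega_t=\{\theta\le t\}$ for $0<t\le t_1$. Here $C$ also depends on $t_1$.*

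*Proof.* For $t\le t_1$, the conditional density of $X_1$ given $X_t=z_t$ is at most $M^3(1-t_1)^{-d}$. For small $c$ it therefore gives mass at most $1/2$ to every slab $\Omega\cap\{\ell_e\le c\}$. By (1), $F_e'$ is bounded above, bounded away from zero, and Lipschitz on $[0,t_1]$, uniformly in $e$. Hence $\Omega_{t'}$ contains a neighbourhood of $\Omega_t$ whenever $t<t'$, which proves disjointness.

Extend $F_e$ from $[0,t_1]$ to $\mathbb R$ along its two end tangents. The functions $F_e^{-1}\circ\ell_e$ vanish at $x$, and their gradients are uniformly bounded and uniformly Lipschitz. Their supremum $\theta$ has the stated properties. ∎

**Lemma 3.** *For almost every $t$, the field $v_t$ is differentiable at $z_t$.*

*Proof.* Only bounded $\Omega$ needs an argument. By Lemma 2, $\mathcal H^{d-1}(\partial\Omega\cap\partial\Omega_t)=0$ for all but countably many $t$. Fix such a $t$. Take $C^1$ extensions of $p_i|_\Omega$ and substitute $y=z-tw$. This gives
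$$J_t[p_0,p_1](z_t+(1-t)u)=\int_\Omega1_{\Omega_t}(y-u)\,q(y,u)\,dy$$
with $q\in C^1$. Mollify $1_{\Omega_t}$, apply the divergence theorem, and pass to the limit. The weak derivative in $u_j$ is
$$\int_\Omega1_{\Omega_t}(y-u)(\partial_{u_j}+\partial_{y_j})q\,dy-\int_{\partial\Omega}1_{\Omega_t}(y-u)\,q\,\mathbf n_j\,d\mathcal H^{d-1}(y),$$
where $\mathbf n$ is the outer normal. By dominated convergence this is continuous at $u=0$. A Lipschitz function whose weak gradient is continuous at a point is differentiable there. ∎

Let $A_t=\nabla v_t(z_t)$, which is bounded. Let $\Psi_t$ solve $\dot\Psi_t=-\Psi_tA_t$ with $\Psi_1=I$. These matrices are bounded, invertible, and Lipschitz in $t$.

## 4. The first-order expansion

For $0<t<1$ define
$$k_t^0(y)=\frac{(w-\dot z_t)\,p_1(z_t+(1-t)w)}{t^d\,\rho_t(z_t)},\qquad w=\frac{z_t-y}{t},$$
$$k_t^1(y)=\frac{(w-\dot z_t)\,p_0(z_t-tw)}{(1-t)^d\,\rho_t(z_t)},\qquad w=\frac{y-z_t}{1-t}.$$
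The reversed triple $(p_1,p_0,z_1)$ is $M$-regular with trajectory $z_{1-t}$. Its kernel $k^0_{1-t}$ equals our $-k_t^1$. So estimates for $k^0$ transfer to $k^1$.

For a pair of functions $g=(g_0,g_1)$, put
$$L_T(g)=\sum_i\int_0^T\!\!\int_\Omega k_t^ig_i\,dy\,dt,\qquad\Lambda(g)=|L_1(g)|+\Big(\int_0^1|L_T(g)|^2dT\Big)^{1/2}.$$
Also put $G_i=\int_0^1\Psi_tk_t^i\,dt$. Integration by parts in $t$ gives
$$\Big|\sum_i\int_\Omega G_ig_i\Big|=\Big|L_1(g)+\int_0^1\Psi_tA_tL_t(g)\,dt\Big|\le C\Lambda(g).\tag{2}$$

**Lemma 4.** *If $\|g\|_1\le c$, the pair $(p_0+g_0,p_1+g_1)$ has a trajectory from $x$, and it lies in $\mathcal T$. Its endpoint $\tilde z_1$ satisfies*
$$|\tilde z_1-z_1|\le C\Lambda(g)+C\|g\|_0^2,\tag{3}$$
$$\tilde z_1-z_1=\sum_i\int_\Omega G_ig_i+o(1)\,\Lambda(g)+O(\|g\|_0^2).\tag{4}$$
*For the fixed triple, the factor $o(1)$ tends to zero uniformly as $\|g\|_1\to0$. Moreover, $R$ is differentiable at $x$ and $\nabla R(x)=\Psi_0$.*

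*Proof.* Write $(\tilde\rho,\tilde\rho\tilde v)=(\rho,\rho v)+(\rho',j')$, where
$$(\rho',j')=J[g_0,p_1]+J[p_0,g_1]+J[g_0,g_1].$$
Then $\tilde v-v=(j'-v\rho')/\tilde\rho$. By Lemma 1, $\tilde\rho\ge1/(4M)$ on $\mathcal T$. There $\tilde v-v$ is bounded by $C\|g\|_0$ and has Lipschitz constant at most $C\|g\|_1$. Dropping $J[g_0,g_1]$ and replacing $\tilde\rho$ by $\rho$ gives
$$\delta_t:=(\tilde v_t-v_t)(z_t)=\sum_i\int_\Omega k_t^ig_i+O(\|g\|_0^2).$$

Let $\Delta_t=\tilde z_t-z_t$. While the perturbed solution is in the tube,
$$\dot\Delta_t=\delta_t+\tilde v_t(\tilde z_t)-\tilde v_t(z_t).$$
Integrate first and then apply Grönwall's inequality:
$$|\Delta_t|\le|L_t(g)|+C\int_0^1|L_s(g)|\,ds+C\|g\|_0^2.\tag{5}$$
The right side is at most $C\|g\|_0<r$. So the solution never leaves the tube, and (3) follows.

For (4), put
$$\varpi_t(s)=\sup_{0<|u|\le s}\frac{|v_t(z_t+u)-v_t(z_t)-A_tu|}{|u|}.$$
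By Lemma 3 and dominated convergence, $\int_0^1\varpi_t(s)^2dt\to0$ as $s\to0$. Since $\frac{d}{dt}(\Psi_t\Delta_t)=\Psi_t(\dot\Delta_t-A_t\Delta_t)$,
$$\Big|\Delta_1-\int_0^1\Psi_t\delta_t\,dt\Big|\le C\int_0^1\big(\|g\|_1+\varpi_t(C\|g\|_1)\big)|\Delta_t|\,dt.$$
Now (4) follows from Cauchy–Schwarz and (5).

With $g=0$ and starting point $x+u$, the same argument gives $|\Delta_t|\le C|u|$ and $\Delta_1=\Psi_0u+o(|u|)$. ∎

The functions $G_i$ are singular only at the endpoints of the trajectory. Let $\gamma(s)=s^{1-d}$ for $d\ge2$, and $\gamma(s)=\log_+(1/s)$ for $d=1$.

**Lemma 5.** *For $i=0,1$,*
$$\int_0^1|k_t^i(y)|\,dt\le C\big(\gamma(|y-z_i|)+1+|y|\big).\tag{6}$$
*If $d\ge2$, then $\lambda^{d-1}G_i(z_i+\lambda u)\to H_i(u)$ as $\lambda\downarrow0$, locally uniformly in $u\ne0$, where*
$$H_0=-\frac{\nabla R(x)\,\Gamma_1}{p_0(x)},\qquad H_1=\frac{\Gamma_0}{p_1(R(x))}.$$

*Proof.* Take $i=0$. Since $|z_t-x|\le Ct$, we have $|w|\ge|y-x|/t-C$. By (H1),
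$$|k_t^0(y)|\le Ct^{-d}e^{-c|y-x|/t}\quad(t\le\tfrac12),\qquad|k_t^0(y)|\le C(1+|y|)\quad(t\ge\tfrac12).\tag{7}$$
Integration gives (6).

Let $u_\lambda\to u\ne0$ and $y=x+\lambda u_\lambda$. The times $t\ge1/2$ contribute $O(\lambda^{d-1})$ to $\lambda^{d-1}G_0(y)$. With $t=\lambda s$, the other times contribute
$$\int_0^{1/(2\lambda)}\Psi_{\lambda s}\,\lambda^dk^0_{\lambda s}(y)\,ds.$$
By (7), the integrand is dominated by the integrable function $Cs^{-d}e^{-c|u|/s}$.

For fixed $s$, we have $w\to\dot z_0-u/s$. Also $\dot z_0=\mu_1-x$ and $\rho_0(x)=p_0(x)$. Since $\mu_1\in\Omega^\circ$, the density $p_1$ is continuous at $\mu_1-u/s$ for all but at most one $s$. The limit is therefore
$$-\frac{\Psi_0u}{p_0(x)}\int_0^\infty s^{-d-1}p_1(\mu_1-u/s)\,ds=H_0(u).$$
Because $u_\lambda\to u$ was arbitrary, the convergence is locally uniform and $H_0$ is continuous away from $0$. The case $i=1$ follows by time reversal, using $\Psi_1=I$. ∎

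## 5. Bias and noise

Let $P_\xi$ be the orthogonal projection onto polynomials of degree at most $m$ in $L^2(\Omega,\varphi_\xi\,dy)$. Put
$$\Pi f(y)=\int_\Omega K_h(y,y')f(y')\,dy'=\int_\Omega\varphi_\xi(y)\,P_\xi f(y)\,d\xi.$$
Split $\hat p_i-p_i=b_i+\zeta_i$ into the bias $b_i=\Pi p_i-p_i$ and the noise $\zeta_i=\hat p_i-\Pi p_i$.

**Lemma 6.** *The kernel $K_h$ vanishes for $|y-y'|>2h$, and $|\nabla_y^jK_h|\le Ch^{-d-j}$ for $j\le2$. Also*
$$\|b\|_0+h\|b\|_1\le Ch^\beta.\tag{8}$$
*For every locally Lipschitz $G$ on $\mathbb R^d$ of at most linear growth,*
$$\Big|\int_\Omega Gb_i\Big|\le Ch^{\beta+1}\mathcal N(G),\qquad\mathcal N(G):=\sup_{|u|\le2h}\int_{\mathbb R^d}|\nabla G(y+u)-\nabla G(y)|\,e^{-|y|/M}dy.\tag{9}$$

*Proof.* By convexity, $\Omega\cap B(\xi,h/2)$ contains a ball of radius $ch$ for every $\xi\in\Omega$. So the denominator in $\varphi_\xi$ is of order $h^d$. It follows that $|\nabla^j\varphi_\xi|\le Ch^{-d-j}$, and that $\varphi_\xi\ge ch^{-d}$ on that small ball. By equivalence of norms on polynomials, the $j$-th derivatives of the basis functions are $O(h^{-j})$ on $B(\xi,h)$. This gives the kernel bounds.

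Let $T_\xi$ be the Taylor polynomial of degree $m$ of $p_i$ at $\xi$. Since $P_\xi p_i-p_i=(P_\xi-I)(p_i-T_\xi)$, condition (H1) gives
$$|P_\xi p_i-p_i|+h|\nabla(P_\xi p_i-p_i)|\le Ch^\beta e^{-|\xi|/M}\quad\text{on }\Omega\cap B(\xi,h).$$
As $b_i=\int_\Omega\varphi_\xi\,(P_\xi p_i-p_i)\,d\xi$, we obtain (8).

Since $m\ge1$, the residual $P_\xi p_i-p_i$ is orthogonal to affine functions. So for any affine functions $l_\xi$,
$$\Big|\int_\Omega Gb_i\Big|\le Ch^{\beta-d}\int_\Omega e^{-|\xi|/M}\int_{B(\xi,h)}|G-l_\xi|\,dy\,d\xi.$$
Choose $l_\xi$ with the same mean and the same mean gradient as $G$ on $B(\xi,h)$. By the $L^1$ Poincaré inequality, the inner integral is at most
$$Ch^{1-d}\int_{|u|\le2h}\int_{B(\xi,h)}|\nabla G(y+u)-\nabla G(y)|\,dy\,du.$$
Fubini's theorem gives (9). ∎

The next lemma gains a full power of $h$ in the bias, with no logarithmic loss.

**Lemma 7.** *We have $\sup_T|L_T(b)|\le Ch^{\beta+1}$. Hence $\Lambda(b)\le Ch^{\beta+1}$.*

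*Proof.* By time reversal it suffices to treat the term $i=0$. By (7) and (8), the times $t\le h$ contribute $O(h^{\beta+1})$. Let $\alpha=\min(1,\beta-1)>0$.

*Step 1: times at which the boundary plays no role.* If $\Omega=\mathbb R^d$, put $f=p_1$ and $t_1=1/2$. Otherwise, use Whitney's theorem to extend $p_1|_\Omega$ to a function $f$ supported in a fixed ball, with $\|f\|_{C^{1+\alpha}}\le C$. In that case fix $t_1\in[1/2,1)$ with $2D(1-t_1)\le1/M$.

Let $\tilde k_t$ be $k_t^0$ with $p_1$ replaced by $f$. Then $\tilde k_t(y)=t^{-d}q_t((z_t-y)/t)$, where
$$q_t(w)=(w-\dot z_t)f(z_t+(1-t)w)/\rho_t(z_t).$$
The norm $\|q_t\|_{C^{1+\alpha}(B(w,2))}$ is at most $Ce^{-c|w|}$ for $t\le t_1$, and at most $C(1+|w|)$ for all $t$. Rescale when $t\le t_1$, and use the weight in $\mathcal N$ when $t\ge t_1$. This gives
$$\mathcal N(\tilde k_t)\le Ct^{-1}(h/t)^\alpha\qquad(t\ge h).\tag{10}$$
The integral of the right side over $[h,1]$ is bounded.

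If $\Omega=\mathbb R^d$, then $k_t^0=\tilde k_t$, and (9) finishes the proof. If $\Omega$ is bounded and $t\ge t_1$, then $z_t+(1-t)w\in B(z_t,1/M)\subset\Omega$ for all $y\in\Omega$. So $k_t^0=\tilde k_t$ on $\Omega$, and these times contribute $O(h^{\beta+1})$.

*Step 2: bounded $\Omega$ and $h\le t\le\min(t_1,T)$.* By Lemma 2, $k_t^0=\tilde k_t1_{\{\theta\le t\}}$. Split this range of times into intervals $[\tau,\tau']$ with $\tau=2^jh$ and $\tau'\le2\tau$. On one such interval, truncate $\theta$ to $[\tau,\tau']$:
$$\vartheta=\max(\theta,\tau)-\max(\theta,\tau')+\tau'.$$
Then
$$G(y):=\int_\tau^{\tau'}k_t^0(y)\,dt=\int_{\vartheta(y)}^{\tau'}\tilde k_t(y)\,dt.$$
For $t\in[\tau,\tau']$, the function $\tilde k_t$ is supported in $B(x,C\tau)$ and bounded by $C\tau^{-d}$. It is Lipschitz in $(t,y)$ with constant $C\tau^{-d-1}$. Hence $G$ is Lipschitz and, almost everywhere,
$$\nabla G(y)=\int_{\vartheta(y)}^{\tau'}\nabla\tilde k_t(y)\,dt-\tilde k_{\vartheta(y)}(y)\,\nabla\vartheta(y)^\top.$$

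Compare this expression at $y+u$ and $y$, for $|u|\le2h\le2\tau$. The changes in the lower limit and in the factor $\tilde k_{\vartheta(y)}(y)$ each cost $O(h\tau^{-d-1})$, on a set of volume $O(\tau^d)$. Therefore
$$\mathcal N(G)\le\int_\tau^{\tau'}\mathcal N(\tilde k_t)\,dt+\frac{Ch}{\tau}+\frac{C}{\tau^d}\sup_{|u|\le2h}\int_{B(x,C\tau)}|\nabla\vartheta(y+u)-\nabla\vartheta(y)|\,dy.$$

Add $C|y-x|^2$ to both maxima in the definition of $\vartheta$. By Lemma 2, this writes $\vartheta$ as a difference of two convex functions whose gradients are $O(1)$ on balls of radius $O(\tau)$ about $x$. The Hessian of each is a positive semidefinite matrix measure. Testing its trace against a cutoff shows that its mass on such a ball is $O(\tau^{d-1})$. So the last integral is $O(h\tau^{d-1})$.

With (10), we get $\mathcal N(G)\le C(h/\tau)^\alpha=C2^{-j\alpha}$. Apply (9) and sum over $j\ge0$. ∎

**Lemma 8.** *We have $\mathbb E\Lambda(\zeta)^2\le C\sigma_n^2$. With probability at least $1-Cn^{-4}$, the error $g=b+\zeta$ satisfies*
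$$\|g\|_1\le Cn^{-c},\qquad\|g\|_0^2\le Cn^{-c}(h^{\beta+1}+\sigma_n).\tag{11}$$

*Proof.* Let $|G|$ be bounded by the right side of (6). The kernel bounds give
$$|\Pi G(y)|\le C\big(\gamma(h+|y-z_i|)+1+|y|\big),\qquad\text{so}\qquad\mathbb E|\Pi G(X_i)|^2\le CV_h.\tag{12}$$
By symmetry of $K_h$,
$$\int_\Omega G\zeta_i=\frac1n\sum_{l=1}^n\big(\Pi G(X_{il})-\mathbb E\,\Pi G(X_i)\big).\tag{13}$$
Taking $G=\int_0^Tk_t^i\,dt$ gives $\mathbb E|L_T(\zeta)|^2\le C\sigma_n^2$ for every $T$. This proves the first claim.

Let $Z_n=\Omega\cap B(0,C_1\log n)$ with $C_1$ large. At a fixed $y$, both $\zeta_i(y)$ and $h\nabla\zeta_i(y)$ are averages of independent centred variables of size and variance $O(h^{-d})$. Both are Lipschitz in $y$ with constant $Ch^{-d-1}\le Cn$. Bernstein's inequality and a union bound over an $n^{-2}$-net give
$$\sup_{Z_n}\big(|\zeta_i|+h|\nabla\zeta_i|\big)\le C\sqrt{\log n/(nh^d)}$$
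with probability at least $1-Cn^{-4}$.

By (H1), with the same probability all observations have norm below $C_1\log n-1$. Then $\zeta_i=-\Pi p_i$ outside $Z_n$, where
$$|\zeta_i|+h|\nabla\zeta_i|\le Ce^{-|y|/M}\le C\omega(y)/n.$$
Combining these bounds with (8),
$$\|g\|_0+h\|g\|_1\le C(\log n)^{d+4}\,h\eta_n,\qquad\eta_n=h^{\beta-1}+(nh^{d+2})^{-1/2}.$$
Since $\beta>1$ and $\nu<1/(d+2)$, we have $\eta_n\le Cn^{-c}$. Finally,
$$h^2\eta_n=h^{\beta+1}+\sqrt{h^{2-d}/n}\le C(h^{\beta+1}+\sigma_n),$$
which gives (11). ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

For large $n$, Lemma 4 applies on the event (11). By (3) and Lemma 7, on that event
$$|\hat R(x)-R(x)|\le C\big(h^{\beta+1}+\sigma_n+\Lambda(\zeta)\big).$$
Now use $\mathbb E\Lambda(\zeta)^2\le C\sigma_n^2$. Off that event the error is at most $n+M$, which adds $O(n^{-2})$ to the mean squared error. ∎

### Proof of Theorem 2

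Here constants may depend on $p$ and $x$. The triple $(p_0,p_1,x)$ is regular by Proposition 1. Let $\chi\in C_c^\infty((1,2))$ be nonnegative and nonzero, and put $\psi(u)=u_1\chi(|u|)$. Let $h=n^{-1/(2\beta+d)}$, and choose a set of scales $\mathcal S$ as follows.

- If $d\ge3$, let $\mathcal S=\{h\}$.
- If $d=2$, let $\mathcal S=\{2^jh:j\ge0,\ 2^jh\le\sqrt h\}$, so that $|\mathcal S|\asymp\log n$.
- If $d=1$, let $\mathcal S=\{\lambda_0\}$ for a small fixed $\lambda_0$.

For a small fixed $\varepsilon>0$, put $g_{1-i}=0$ and
$$g_i(y)=\frac{\varepsilon}{\sqrt{n|\mathcal S|}}\sum_{\lambda\in\mathcal S}\lambda^{-d/2}\,\psi\Big(\frac{y-z_i}{\lambda}\Big),\qquad p'=p+g.$$
The summands have disjoint supports, and $n^{-1/2}h^{-d/2}=h^\beta$. Hence
$$\int g_i=0,\qquad\int g_i^2\le C\varepsilon^2/n,\qquad\|g_i\|_{C^\beta}\le C\varepsilon.$$
The support of $g_i$ lies in a fixed compact subset of $\Omega^\circ$, on which $p_i$ is bounded below. So $\|\log(1+g_i/p_i)\|_{C^\beta}\le C\varepsilon$ as well. Since $M'<M$, we get $p'\in\mathcal P(M)$ for small $\varepsilon$.

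The $\chi^2$ divergence of $p_i'$ from $p_i$ is at most $C\varepsilon^2/n$. For small $\varepsilon$, the two laws of the data are thus within total variation distance $1/2$. By Le Cam's two-point argument [Ts, Chapter 2], it remains to show that $|R_{p'}(x)-R_p(x)|\ge cr_n$.

Let $d\ge2$, and put
$$r_n'=(n|\mathcal S|)^{-1/2}\sum_{\lambda\in\mathcal S}\lambda^{1-d/2}\asymp r_n.$$
We have $\|g\|_1\le Ch^{\beta-1}\to0$ and $\|g\|_0^2\le Ch^{2\beta}=o(r_n)$. By (6), $\Lambda(g)\le Cr_n'$. The largest scale tends to zero, so (4) and Lemma 5 give
$$R_{p'}(x)-R_p(x)=\varepsilon r_n'\int H_i\psi+o(r_n).$$
The vector $\int H_i\psi$ is nonzero. Indeed, $\nabla R(x)=\Psi_0$ is invertible, and the first coordinate of $\int\Gamma_{1-i}\psi$ equals
$$\int u_1^2\,a_{1-i}(u)\,\chi(|u|)\,du>0.$$

Let $d=1$. The continuity equation $\partial_t\rho+\partial_z(\rho v)=0$ shows that $\mathbb P(X_t\le z_t)$ is constant in $t$. So the distribution functions satisfy $\Phi_1(R(x))=\Phi_0(x)$, for $p$ and likewise for $p'$. The perturbation changes $\Phi_i(z_i)$ by a fixed nonzero multiple of $n^{-1/2}$. The densities are bounded, so $R(x)$ moves by at least $cn^{-1/2}$. ∎

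### Proof of Theorem 3

The condition on $\nu$ gives $h^{\beta+1}=o(\sigma_n)$. By (4), (2), (13) and Lemmas 7 and 8,
$$\hat R(x)-R(x)=\frac1n\sum_{i=0}^1\sum_{l=1}^n\big(\Pi G_i(X_{il})-\mathbb E\,\Pi G_i(X_i)\big)+o_P(\sigma_n).$$
Put $Y_i=\Pi G_i(X_i)$. The pointwise bound in (12) gives $\mathbb E|Y_i|\le C$ and $\mathbb E|Y_i|^3\le Ch^{1-d}V_h$. Therefore
$$\frac{n\,\mathbb E|Y_i|^3}{(nV_h)^{3/2}}\le\frac{C}{\sqrt{nh^d}}\to0.$$
The two samples are independent, and $V_h\to\infty$. By Lyapunov's theorem it suffices to prove
$$V_h^{-1}\,\mathbb E[Y_iY_i^\top]\to p_i(z_i)\times\begin{cases}\int_{\mathbb R^d}(K*H_i)(K*H_i)^\top,&d\ge3,\\[2pt]\int_{S^1}H_iH_i^\top,&d=2.\end{cases}\tag{14}$$
These two limits, for $i=0,1$, add up to $\Sigma(x)$.

By (12), the region $|y-z_i|>1/(2M)$ contributes $O(1)$ to $\mathbb E[Y_iY_i^\top]$. On the remaining ball, $\Pi$ is a convolution for small $h$.

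If $d\ge3$, substitute $y=z_i+hu$. Lemma 5 and dominated convergence give
$$h^{d-1}\Pi G_i(z_i+hu)\to(K*H_i)(u).$$
By (12), the left side is bounded on the ball by $C(1+|u|)^{1-d}$, which is square integrable. This proves (14).

If $d=2$, the disc $|y-z_i|\le h$ contributes $O(1)$. In polar coordinates the rest is
$$\int_h^{1/(2M)}\frac{d\lambda}{\lambda}\int_{S^1}\big(\lambda\,\Pi G_i(z_i+\lambda e)\big)^{\otimes2}\,p_i(z_i+\lambda e)\,de.$$
The inner integrand is bounded, by (12). By Lemma 5, uniformly in $e$,
$$\lambda\,\Pi G_i(z_i+\lambda e)=\int K(u)\,\lambda G_i\big(z_i+\lambda(e-hu/\lambda)\big)\,du\to H_i(e)$$
as $\lambda\to0$ and $h/\lambda\to0$. For any fixed $A>1$, the scales outside $[Ah,1/A]$ contribute $O(1+\log A)$. Divide by $\log(1/h)$, let $h\to0$, and then let $A\to\infty$. This proves (14).

It remains to show $\Sigma(x)\succ0$. Suppose $e^\top Q_0e=0$ for a unit vector $e$. Then $e\cdot\Gamma_0=0$ almost everywhere. For $d=2$ this follows from homogeneity. For $d\ge3$ we have $K*(e\cdot\Gamma_0)=0$. By homogeneity the same holds for every dilate of $K$, and the dilates form an approximate identity.

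But $e\cdot\Gamma_0(u)=(e\cdot u)\,a_0(u)$ and $\int_{S^{d-1}}a_0=1$, a contradiction. So $Q_0\succ0$, and hence $\Sigma(x)\succ0$. ∎

### Proof of Theorem 4

Write $\beta=m+\alpha$ with $m\ge2$ and $0<\alpha<1$. For $0<t\le1/2$ and $\tau=t/(1-t)$,
$$J_t[p_0,p_1](z)=(1-t)^{-d}\int\Big(1,\frac{y-z}{1-t}\Big)\,p_0\Big(\frac{z}{1-t}-\tau y\Big)\,p_1(y)\,dy.$$
Its entries are combinations, with coefficients affine in $z$, of convolutions $p_0*f_\tau$ evaluated at $z/(1-t)$. Here $f_\tau=\tau^{-d}f(\cdot/\tau)$, and $f$ is $p_1$ or $y_jp_1$.

The derivatives of these convolutions up to order $m$ are bounded. For $l=1,2$, since $\int\nabla^lf=0$,
$$\nabla^{m+l}(p_0*f_\tau)(z)=\tau^{-l}\int\big(\nabla^mp_0(z-\tau y)-\nabla^mp_0(z)\big)\otimes\nabla^lf(y)\,dy=O(\tau^{\alpha-l}).$$
The case $t\ge1/2$ is symmetric. Put $\bar t=\min(t,1-t)$. On compact sets $\rho_t$ is bounded below. Up to order $m+2$, each term of the quotient rule has at most one factor of order above $m$. So, on compact sets,
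$$|\nabla^jv_t|\le C\quad(j\le m),\qquad|\nabla^{m+1}v_t|\le C\bar t^{\,\alpha-1},\qquad|\nabla^{m+2}v_t|\le C\bar t^{\,\alpha-2}.$$

The local $C^{m+1}$ norm of $v_t$ is thus integrable in time. Hence $x\mapsto z_t$ is $C^{m+1}$, with local bounds uniform in $t$. Its top derivative $Y_t=\nabla_x^{m+1}z_t$ solves
$$\dot Y_t=\nabla v_t(z_t)Y_t+\nabla^{m+1}v_t(z_t)(\nabla_xz_t)^{\otimes(m+1)}+E_t,\qquad Y_0=0,$$
where $E_t$ is a polynomial in $\nabla^jv_t(z_t)$ and $\nabla_x^jz_t$, $j\le m$.

Take two starting points in a compact set, at distance $\delta\le1/2$. By Grönwall's inequality, their values of $Y_1=\nabla^{m+1}R$ differ by at most
$$C\int_0^1\Big(\delta\,\bar t^{\,\alpha-1}+\min\big(\bar t^{\,\alpha-1},\ \delta\,\bar t^{\,\alpha-2}\big)\Big)\,dt\le C\delta^\alpha.$$
So $R\in C^{m+1+\alpha}_{\rm loc}$. ∎
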